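# Kock's theorem in bicategories: strong, commutative, and monoidal pseudomonads by gluing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Paquet and Saville's bicategorical version of Kock's theorem: commutative structures on a pseudomonad, monoidal structures on it, and extensions of the tensor product to its Kleisli bicategory form equivalent categories. The same argument proves their correspondence between strengths and actions.

The proof lifts the pseudomonad to a comma bicategory with two projections. One sends a diagram to a coherence axiom, and the other sends it to a naturality condition in the Kleisli bicategory. Both are faithful on the cells concerned, so the axioms need not be verified one at a time.

The proof also shows that two pentagon axioms are missing from the published definition of commutative pseudomonad. We add them, and show by an example that the theorem is false without them.

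## 1 Introduction

Kock [K70, K72] showed that commutative strengths for a monad correspond to monoidal structures on it. Paquet and Saville [PS] carried this over to pseudomonads on monoidal bicategories. Their Theorem 7.5 is an equivalence of categories between the two kinds of structure. They obtain it by comparing each kind with monoidal structures on the Kleisli bicategory (Theorems 7.3 and 7.4), on the model of an equivalence between strengths and actions (Theorem 7.2).

The difficulty is the number of coherence axioms: 25 for a commutative structure and 14 for a monoidal one. The proofs in [PS] construct the data and report that the axioms can be checked directly. This paper makes two contributions.

1. We prove all four equivalences by one argument, for arbitrary monoidal bicategories and including non-invertible morphisms of structures (Sections 3 and 4). It uses no tricategories, no strictification of monoidal bicategories, and no result of [PS].
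2. We correct the statement. With the definition of commutativity printed in [PS], Theorems 7.3 and 7.5 there are **false** (Section 5). We prove them with two further axioms in that definition. Theorems 7.2 and 7.4 need no further axioms.

### 1.1 Two sets of generators

The Kleisli bicategory $\mathcal K$ of a pseudomonad $T$ on $\mathcal B$ is generated over $\mathcal B$ by the counits $\varepsilon:TA\to A$. So $\mathcal K\times\mathcal K$ can be generated in two ways: by the family $(\varepsilon,\varepsilon)$, or by the two families $(\varepsilon,1)$ and $(1,\varepsilon)$. A monoidal structure on $T$ records the values of a tensor product on the first set of generators. A commutative structure records its values on the second.

### 1.2 Erasing the pseudomonad

It remains to see that the axioms match. We lift $T$ to the comma bicategory of $\mathcal B\to\mathcal K$, so that it lies over $T$ on $\mathcal B$ and over the *identity* on $\mathcal K$. Each axiom lifts too. Projecting it to $\mathcal K$ erases the outer occurrences of $T$ and its structure, and leaves a naturality condition at a generator.

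### 1.3 Outline

Section 2 gives the definitions and states the theorem. Section 3 develops the gluing construction, and Section 4 proves the theorem. Section 5 contains the counterexample. Appendix A matches our axioms with those of [PS].

## 2 Strong, commutative, and monoidal pseudomonads

### 2.1 Basic notions

As in [PS], we suppress the constraints of bicategories and pseudofunctors, relying on their coherence theorems [G]. An oplax transformation $\sigma:F\Rightarrow G$ has naturality cells $\sigma_h:\sigma\circ Fh\Rightarrow Gh\circ\sigma$. It is pseudonatural if these are invertible, and an *icon* if its components are identities.

**Notation.** We write $[a;b;c]$ for the vertical composite of suitable whiskerings of $a$, then $b$, then $c$. We usually omit object subscripts, and write $AB$ for $A\otimes B$.

A pseudomonad $T$ has a unit $\eta$, a multiplication $\mu$, and invertible modifications
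$$m:\mu\circ T\mu\Rightarrow\mu\circ\mu_T,\qquad n:\mu\circ\eta_T\Rightarrow1,\qquad p:\mu\circ T\eta\Rightarrow 1,$$
such that $[Tm;m;m]=[m;\mu_\mu;m]$ and $[Tn]=[m;p]$. We write $T_i$ for the pseudomonad on $\mathcal B^k$ that applies $T$ in variable $i$ only.

The *Kleisli bicategory* $\mathcal B_T$ has hom-categories $\mathcal B(X,TY)$ and composition $g\bullet f=\mu\circ Tg\circ f$. It receives the pseudofunctor $Jf=\eta\circ f$. The constraints of $\mathcal B_T$ and $J$ are pasted from $m,n,p$ and naturality cells of $\eta,\mu$ [CHP].

A monoidal bicategory has pseudonatural adjoint equivalences $\alpha,\lambda,\rho$, a pentagonator $\mathfrak p$, and middle, left and right triangle modifications $\mathfrak m,\mathfrak l,\mathfrak r$. These satisfy an associativity axiom and two normalisation axioms [G].

### 2.2 Laws and modules

**Definition 2.1.** Let $S$ and $T$ be pseudomonads on $\mathcal A$ and $\mathcal B$. The axioms named here are listed in the table below.

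- A *law* for $F:\mathcal A\to\mathcal B$ is a pseudonatural transformation $d:FS\Rightarrow TF$ with invertible modifications $z:d\circ F\eta\Rightarrow\eta$ and $w:d\circ F\mu\Rightarrow\mu\circ Td\circ d$, satisfying (L1) and (L2).
- Given laws for $F$ and $G$, a *compatibility* for an oplax $\sigma:F\Rightarrow G$ is a modification $y:T\sigma\circ d^F\Rightarrow d^G\circ\sigma$ satisfying (Y1) and (Y2).
- Let $d_1,d_2$ be laws for $F$ with respect to pseudomonads acting in different factors of a product $\mathcal A$. An *exchange* is an invertible modification $c:\mu\circ Td_2\circ d_1\Rightarrow\mu\circ Td_1\circ d_2$ satisfying (C1), (C2) and their mirror images. These are obtained by swapping the indices and inverting $c$.

Condition (Y3) concerns compatibilities $y_1,y_2$ for the same $\sigma$ in two variables. Condition (M) concerns a modification $\Gamma:\sigma\to\tau$ between transformations with compatibilities.

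| | Source 1-cell | Equation |
|---|---|---|
| (L1) | $d\circ F\mu\circ FS\mu$ | $[Fm;w;w;\langle\mu_d^{-1}\rangle]=[w;d_\mu;Tw;\langle m\rangle]$ |
| (L2) | $d\circ F\mu\circ F\eta_S$ | $[Fn]=[w;z;\langle\eta_d^{-1};n\rangle]$ |
| (L3) | $d\circ F\mu\circ FS\eta$ | $[Fp]=[w;d_\eta;Tz;\langle p\rangle]$ |
| (Y1) | $T\sigma\circ d^F\circ F\eta$ | $[z^F;\langle\eta_\sigma^{-1}\rangle]=[y;\sigma_\eta;z^G]$ |
| (Y2) | $T\sigma\circ d^F\circ F\mu$ | $[w^F;\langle\mu_\sigma^{-1}\rangle;Ty;y]=[y;\sigma_\mu;w^G]$ |
| (Y3) | $T\sigma\circ\mu\circ Td_2^F\circ d_1^F$ | $[\langle\mu_\sigma^{-1}\rangle;Ty_2;y_1;c^G]=[c^F;\langle\mu_\sigma^{-1}\rangle;Ty_1;y_2]$ |
| (C1) | $\mu\circ Td_2\circ d_1\circ F\eta_1$ | $[z_1;\langle\eta_{d_2}^{-1};n\rangle]=[c;(d_2)_{\eta_1};Tz_1;\langle p\rangle]$ |
| (C2) | $\mu\circ Td_2\circ d_1\circ F\mu_1$ | $[c;(d_2)_{\mu_1};Tw_1;\langle a\rangle]=[w_1;\langle a^{-1}\rangle;Tc;\langle a\rangle;c]$ |
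| (M) | $T\sigma\circ d^F$ | $[T\Gamma;y^\tau]=[y^\sigma;\Gamma]$ |

Here $a=[m;\mu_d]:\mu\circ T\mu\circ T^2d\Rightarrow\mu\circ Td\circ\mu$, for the appropriate $d$. The angle brackets only mark the faces that become identities when $T$ is the identity pseudomonad.

In that case we call a law a *module*. We write it $(H,e,u,v)$, with
$$H:\mathcal A\to\mathcal D,\qquad e:HS\Rightarrow H,\qquad u:e\circ H\eta\Rightarrow 1,\qquad v:e\circ H\mu\Rightarrow e\circ e.$$

Laws and compatibilities have evident identities and products. They compose as follows.

- The data of the law for $FG$ are $d^F\circ Fd^G$, $[Fz^G;z^F]$ and $[Fw^G;w^F;(d^F)_{d^G}]$.
- The compatibilities for $\tau\circ\sigma$, $F\sigma$ and $\sigma G$ are $[y^\sigma;y^\tau]$, $[(d^F)_\sigma^{-1};Fy]$ and $[y;\sigma_{d^G}]$.

We use these only as formulas for data.

### 2.3 Three structures on a pseudomonad

From now on $T$ is a pseudomonad on a monoidal bicategory $\mathcal B$, and $\mathcal K=\mathcal B_T$. "In variable $i$" means with respect to $T_i$. Composites of $\otimes$ and $I$, and of $\alpha,\lambda,\rho$, carry the composite data just described.

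**Definition 2.2.**

1. A *left strength* consists of a law $(t,z,w)$ for $\otimes$ in the second variable, and invertible compatibilities $y$ for $\alpha$ in the third variable and $x$ for $\lambda$. We require (M) for $\mathfrak p$ and $\mathfrak m$ in the last variable.
2. A *monoidal structure* consists of a law $\chi$ for $\otimes$ with respect to $T\times T$, a law $\iota$ for $I:1\to\mathcal B$, and invertible compatibilities $\varpi,\gamma,\delta$ for $\alpha,\lambda,\rho$. We require (M) for $\mathfrak p$ and $\mathfrak m$.
3. A *commutative structure* consists of:
   - laws $(s,z',w')$ and $(t,z,w)$ for $\otimes$ in its first and second variables, with an exchange $c$;
   - invertible compatibilities $y',b,y$ for $\alpha$ in its three variables, pairwise satisfying (Y3);
   - invertible compatibilities $x$ for $\lambda$ and $x'$ for $\rho$.

   We require (M) for $\mathfrak p$ and $\mathfrak m$ in each variable.

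In part 3, condition (Y3) refers to the following composite exchanges.

| Variables | $(AB)C$ | $A(BC)$ |
|---|---|---|
| $A,B$ | $[s_t^{-1};w'^{-1};cC;w';s_s]$ | $[s_s^{-1};c]$ |
| $A,C$ | $[c;t_s]$ | $[s_t^{-1};c]$ |
| $B,C$ | $[c;t_t]$ | $[t_t^{-1};w^{-1};Ac;w;t_s]$ |

Parts 1 and 2 are the definitions of [PS]. Part 3 differs in one respect: **[PS] imposes (M) for $\mathfrak p$ only in the first and fourth variables.** We call that weaker notion *precommutative*.

A *morphism* of structures consists of a modification $\xi$ for each law, commuting with all the remaining data. Explicitly, each $\xi$ is a compatibility for the identity transformation, and (Y3) holds in the commutative case. Moreover, if $y_0,y_1$ are corresponding compatibilities of the two structures for $\alpha$, $\lambda$ or $\rho$, of type $F\Rightarrow G$, then
$$[\xi^F;y_1]=[y_0;\xi^G].\tag{1}$$
This defines categories $\mathbf{LeftStr}(T)$, $\mathbf{Mon}(T)$ and $\mathbf{Comm}(T)$.

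### 2.4 Extensions to the Kleisli bicategory

Given pseudofunctors $J:\mathcal A\to\mathcal A'$ and $J:\mathcal B\to\mathcal B'$, an *extension* of $F:\mathcal A\to\mathcal B$ is a pseudofunctor $\bar F:\mathcal A'\to\mathcal B'$ with an invertible icon $\theta:\bar FJ\cong JF$. We suppress $\theta$ along with the other constraints. An oplax $\bar\sigma:\bar F\Rightarrow\bar G$ *extends* $\sigma$ if $\bar\sigma J=J\sigma$.

An object of $\mathbf{MonExt}(T)$ is a monoidal structure on $\mathcal K$ with unit $I$, whose tensor, associator and unitors extend those of $\mathcal B$. The components of its remaining data are the $J$-images of those of $\mathcal B$. A morphism is an icon between the tensors that commutes with $\theta$, the associator and the unitors. The category $\mathbf{LeftExt}(T)$ is defined likewise from actions $\mathcal B\times\mathcal K\to\mathcal K$ [PS23], which have data $\alpha,\lambda,\mathfrak p,\mathfrak m,\mathfrak l$. Commutation with the associator and unitors, the counterpart of (1), is left implicit in [PS].

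**Theorem 2.3.** *For every pseudomonad $T$ on a monoidal bicategory, there are equivalences of categories*
$$\mathbf{LeftStr}(T)\simeq\mathbf{LeftExt}(T),\qquad \mathbf{Mon}(T)\simeq\mathbf{MonExt}(T)\simeq\mathbf{Comm}(T).$$

#### Note on related work

The statement, and the plan of passing through $\mathcal K$, are due to [PS]. The axioms for $c$ go back to Hyland and Power [HP]. Laws are the Kleisli-side morphisms of pseudomonads [M99, GL], and Zawadowski [Z] treats monoidal monads from this viewpoint in dimension one.

Proposition 3.2 is a form of the universal property in [CHP, Theorem 4.3], which we reprove. Corollary 3.3 is a variant of the bifunctor theorem (cf. [FMS]). Lifting monads to comma categories is familiar from logical relations [GLN], and the redundancy of (L3) is an argument in the style of Kelly [Ke, M97]. What we add is the use of gluing to transfer all the coherence axioms at once.

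Miranda [Mi] treats Kleisli constructions for monoidal pseudomonads through strictification and tricategorical colimits. Slattery [Sl] proves the implication from commutative to monoidal in 2-multicategories. Conditions on the middle variable of the associator, analogous to our extra axioms, already appear in the treatment of Freyd bicategories in [PS23].

## 3 Gluing along a module

### 3.1 Lifting the pseudomonad

For $H:\mathcal A\to\mathcal D$, let $\mathrm{Gl}(H)$ be the following comma bicategory.

- Objects are triples $E=(X,Y,q)$ with $q:HX\to Y$.
- 1-cells are triples $(f,g,\varphi)$ with $\varphi:g\circ q\Rightarrow q'\circ Hf$. We call $\varphi$ the *square*, and call the 1-cell *tight* if $\varphi$ is invertible.
- 2-cells are pairs $(a,b)$ such that $[\varphi;Ha]=[b;\varphi']$.

Composition is componentwise, with squares pasted. The projections to $\mathcal A$ and $\mathcal D$ are written $P$ and $Q$. A 2-cell $a$ *lifts trivially* if $(a,1)$ is a 2-cell.

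Put $X^\circ=(X,HX,1)$ and $f^\circ=(f,Hf,1)$. Directly from the definition:

> $(*)$ $P$ is an equivalence from the category of tight 1-cells $X^\circ\to E$ to $\mathcal A(X,PE)$.

**Lemma 3.1.** *Let $(H,e,u,v)$ be a module for $S$. Then $S$ lifts to a pseudomonad on $\mathrm{Gl}(H)$, given by*
$$S(X,Y,q)=(SX,Y,q\circ e),\qquad S(f,g,\varphi)=(Sf,g,[\varphi;e_f^{-1}]),\qquad S(a,b)=(Sa,b),$$
$$\eta_E=(\eta,1,q\,u^{-1}),\qquad\mu_E=(\mu,1,q\,v^{-1}).$$
*The cells $m,n,p,\eta_f,\mu_f$ lift trivially, so the lift lies over $S$ on $\mathcal A$ and over the identity pseudomonad on $\mathcal D$. Also, (L3) holds.*

*Proof.* Pseudonaturality of $e$ makes $S$ a pseudofunctor. The cells $\eta_f,\mu_f$ lift trivially because $u,v$ are modifications. The conditions for $m,n,p$ to lift trivially are (L1), (L2), (L3) respectively, whiskered by $q$. Equations between 2-cells are checked componentwise, so it only remains to show that $p$ lifts.

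Let $k$ be tight with $Qk=1$. If $k\circ(a,b)$ is a 2-cell, then so is $(a,b)$, by cancelling the square of $k$. The axiom $[Sn]=[m;p]$ shows that $\mu\circ p_{SX}$ lifts trivially. Hence $p$ lifts trivially at each object $SE$. The modification axiom for $p$ at $\eta:X\to SX$ expresses $S\eta\circ p_X$ as a pasting of $p_{SX}$ with naturality cells of $\eta$ and $\mu$. So $S\eta\circ p_X$ lifts trivially, and hence so does $p_X$. ∎

### 3.2 The Kleisli module

Let $\varepsilon_X$ be $1_{SX}$, regarded as a 1-cell $SX\to X$ of $\mathcal A_S$. There are canonical isomorphisms $g\bullet Jf\cong g\circ f$ and $Jh\bullet f\cong Sh\circ f$, given by $[\eta_g^{-1};n]$ and $p$. In particular the functor
$$f\longmapsto f^\sharp:=\varepsilon\bullet Jf,\qquad \mathcal A(X,SY)\to\mathcal A_S(X,Y),$$
is an equivalence. The canonical isomorphisms also define
$$\varepsilon_h:\varepsilon\bullet JSh\cong Sh\cong Jh\bullet\varepsilon,\qquad u:\varepsilon\bullet J\eta\cong\eta,\qquad v:\varepsilon\bullet J\mu\cong\mu\cong\varepsilon\bullet\varepsilon.$$

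**Proposition 3.2.** *The data $(J,\varepsilon,u,v)$ form a module, with the following properties.*

*(a) Every module is, up to an invertible icon, the image of this one under a pseudofunctor $\bar H:\mathcal A_S\to\mathcal D$.*

*(b) Let $F,G:\mathcal A_S\to\mathcal D$, and let $\sigma:FJ\Rightarrow GJ$ be oplax. Then $\bar\sigma\mapsto\bar\sigma_\varepsilon$ is a bijection from oplax transformations $F\Rightarrow G$ restricting to $\sigma$, to compatibilities for $\sigma$. If $\sigma$ is pseudonatural, then $\bar\sigma$ is pseudonatural exactly when $\bar\sigma_\varepsilon$ is invertible.*

*(c) A modification $\bar\sigma J\to\bar\tau J$ is a modification $\bar\sigma\to\bar\tau$ if and only if it satisfies (M).*

*Proof.* (a) Let $(H,e,u,v)$ be a module. In the Kleisli bicategory of the lifted pseudomonad on $\mathrm{Gl}(H)$, let $\mathcal W$ consist of the objects $X^\circ$ and the tight 1-cells. By Lemma 3.1, $P$ and $Q$ induce strict pseudofunctors $\mathcal W\to\mathcal A_S$ and $\mathcal W\to\mathcal D$. The first is a local equivalence by $(*)$.

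Put $Nf=(f,e\circ Hf,1)$. The unique lifts of identity 2-cells along $P$ make $N$ a pseudofunctor $\mathcal A_S\to\mathcal W$, and give an invertible icon $NJh\cong J(h^\circ)$. All the axioms hold because $P$ is locally faithful. Set $\bar H=QN$. Then $\bar HJ\cong H$ and $\bar H\varepsilon=e$.

Write $j=N\varepsilon=(1,e,1)$. The canonical isomorphisms above lift trivially. By the formulas of Lemma 3.1, the identities of $Sh$, $\eta$ and $\mu$ lift to 2-cells
$$j\circ(Sh)^\circ\Rightarrow S(h^\circ)\circ j,\qquad j\circ\eta^\circ\Rightarrow\eta,\qquad j\circ\mu^\circ\Rightarrow\mu\circ Sj\circ j,$$
whose $Q$-images are $e_h$, $u$ and $v$. So $\bar H$ sends the Kleisli data to the given data.

We have not yet used that the Kleisli data form a module. To prove this, apply the construction to $(S,\mu,p,m)$, which is a module by the pseudomonad axioms. It yields $f\mapsto\mu\circ Sf$. This is locally faithful, because $\mu\circ Sf\circ\eta\cong f$ naturally. It therefore reflects all the equations required of $(J,\varepsilon,u,v)$.

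(b) Let $y:\sigma\circ F\varepsilon\Rightarrow G\varepsilon\circ\sigma$ be any family of 2-cells. For a path $\pi$ of 1-cells of the forms $Jh$ and $\varepsilon$, paste the cells $\sigma_h$ and $y$ to obtain $\sigma_\pi$. Call a 2-cell $a:\pi\Rightarrow\pi'$ *respected* if $[\sigma_\pi;Ga]=[Fa;\sigma_{\pi'}]$. Respected cells are closed under pasting and inverses, and they include the cells $Ja$ and the constraints of $J$.

The cells $\varepsilon_h$, $u$ and $v$ are respected exactly when $y$ is a modification, satisfies (Y1), and satisfies (Y2), respectively. In particular, every $\bar\sigma_\varepsilon$ is a compatibility.

Conversely, let $y$ be a compatibility. By induction on length, $u$, $\varepsilon_h$ and $v$ give a respected isomorphism from any path to one of the form $f^\sharp$. Every 2-cell $f^\sharp\Rightarrow g^\sharp$ has the form $a^\sharp$, so it is respected. Hence *every* 2-cell between paths is respected.

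Each 1-cell $k$ is isomorphic to a path $\pi$. Define $\bar\sigma_k$ by transporting $\sigma_\pi$. This is independent of choices and natural in $k$. It preserves identities and composition because paths concatenate. Uniqueness and the claim about invertibility follow from the construction.

(c) The 1-cells at which the modification axiom holds are closed under composition and isomorphism. They include every $Jh$, and at $\varepsilon$ the axiom is (M). ∎

### 3.3 One variable at a time

The pseudofunctor $J^k:\mathcal B^k\to\mathcal K^k$ is a module for each $T_i$, with counit $\varepsilon_i$. The interchange isomorphism $\varepsilon_j\varepsilon_i\cong\varepsilon_i\varepsilon_j$ is an exchange. This follows from Proposition 3.2(b,c), since each module structure is natural for all Kleisli 1-cells in the other variables.

**Corollary 3.3.**

*(a) Let $H:\mathcal B^2\to\mathcal D$ have module structures for $T_1,T_2$ and an exchange $c$. Up to an invertible icon, these data are the image of those of $J^2$ under some $\bar H:\mathcal K^2\to\mathcal D$.*

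*(b) For $F,G:\mathcal K^k\to\mathcal D$, oplax transformations restricting to $\sigma:FJ^k\Rightarrow GJ^k$ correspond bijectively to families of compatibilities $y_1,\dots,y_k$ that pairwise satisfy (Y3). For pseudonatural $\sigma$, the pseudonatural ones correspond to invertible families.*

*(c) A modification between the restrictions of two such transformations is a modification on $\mathcal K^k$ if and only if it satisfies (M) in each variable.*

*Proof.* Part (c) is proved exactly as Proposition 3.2(c).

For (a), first extend $H$ to $\mathcal B\times\mathcal K$ using $e_2$. The mirror images of (C1) and (C2) say that $c^{-1}$ is a compatibility for $e_1$, so $e_1$ extends to $\mathcal B\times\mathcal K$. The axioms (C1) and (C2) themselves are (M) for $u_1$ and $v_1$, so these remain modifications. Axioms (L1) and (L2) concern only components, so they persist. We now have a module for $T\times\mathrm{id}$ on $\mathcal B\times\mathcal K$, which extends to $\mathcal K^2$. The interchange is the inverse of the naturality cell of $\varepsilon_1$ at $\varepsilon_2$, so it is sent to $c$.

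For (b), apply Proposition 3.2(b) in each variable in turn. At stage $i$, the family $y_i$ must be a modification on $\mathcal K^{i-1}\times\mathcal B^{k-i+1}$. As in (c), this means that it satisfies (M) in each variable $j<i$. That condition is (Y3) for $y_j,y_i$. ∎

### 3.4 Erasure

We now glue along $J:\mathcal B\to\mathcal K$. Write
$$\omega=[v;\varepsilon_g]:(\mu\circ Tg\circ f)^\sharp\cong g^\sharp\bullet f^\sharp.$$

**Lemma 3.4 (Erasure).** *Let $F:\mathcal A\to\mathcal B$. Every pseudonatural transformation $JFS\Rightarrow JF$ is isomorphic to $d^\sharp$ for some pseudonatural $d:FS\Rightarrow TF$. The formulas*
$$\hat z=[z^\sharp;u],\qquad\hat w=[w^\sharp;\omega],\qquad\hat y=[\varepsilon_\sigma^{-1};y^\sharp],\qquad\hat c=[\omega^{-1};c^\sharp;\omega]$$
*give bijections between modifications of the types in Definition 2.1 for $(F,d)$ and those for $(JF,d^\sharp)$. They preserve and reflect invertibility. Each equation in Section 2.2 holds for the former if and only if it holds for the latter.*

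*Proof.* A tight 1-cell $X^\circ\to T(Y^\circ)$ is a triple $(f,g,g\cong f^\sharp)$. So **both $P$ and $Q$ are equivalences on the category of these 1-cells**: $P$ by $(*)$, and $Q$ because $(-)^\sharp$ is an equivalence. For the first claim, lift the components and naturality cells of the given transformation along $Q$, and apply $P$.

Now lift $d$ to $(d,d^\sharp,1)$, and lift $\sigma$, $F\eta$ and $F\mu$ by $(-)^\circ$. The source and target of each of $z,w,y,c$ then lift to tight 1-cells $X^\circ\to T(Y^\circ)$. So each of these cells lifts uniquely along $P$, and applying $Q$ gives the stated bijections.

Consider any equation of the table, or the modification axiom for one of these cells. All its faces lift, and its two sides are 2-cells between tight 1-cells $X^\circ\to T(Y^\circ)$. It therefore holds in $\mathcal B$ if and only if it holds in $\mathrm{Gl}(J)$, if and only if its $Q$-image holds in $\mathcal K$. By Lemma 3.1, $QT=Q$, and $Q$ sends the bracketed faces to identities. So the $Q$-image is the same equation for modules. ∎

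In particular, by Lemma 3.1, every law satisfies (L3).

## 4 Structures on the Kleisli bicategory

### 4.1 Presenting an extension

Sections 3.2–3.4 relate laws to extensions. Gluing also shows that this relation respects composition.

Let $S$ and $T$ have modules $J:\mathcal A\to\mathcal A'$ and $J:\mathcal B\to\mathcal B'$, not necessarily the Kleisli ones. An extension $\bar F$ of $F$ induces a pseudofunctor between the comma bicategories,
$$\tilde F(X,Y,q)=(FX,\bar FY,\bar Fq),$$
acting by $F$ and $\bar F$ on higher cells. An extension $\bar\sigma$ of $\sigma$ induces an oplax transformation $\tilde\sigma$, with components $(\sigma_X,\bar\sigma_Y,\bar\sigma_q)$ and naturality cells $(\sigma_f,\bar\sigma_g)$.

**Definition 4.1.** A *presentation* of $\bar F$ by $(d,z,w)$ is a pseudonatural transformation $\tilde F S\Rightarrow T\tilde F$, with tight components $(d_X,1,\kappa_E)$ and naturality cells $(d_f,1)$, for which $z$ and $w$ lift trivially. Given presentations of $\bar F$ and $\bar G$, we say that $y$ *presents* $\bar\sigma$ if $y$ lifts trivially when $\sigma$ is lifted to $\tilde\sigma$.

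**Lemma 4.2.**

*(a) Presentations are closed under identities, products, composition and whiskering.*

*(b) Suppose the target module is $J:\mathcal B\to\mathcal K$. A presentation of $\bar F$ amounts to an invertible modification $\kappa:\bar F\varepsilon\cong d^\sharp$ that identifies $\bar Fu,\bar Fv$ with $\hat z,\hat w$. Under these identifications, $y$ presents $\bar\sigma$ exactly when $\hat y=\bar\sigma_\varepsilon$. An exchange $c$ lifts trivially exactly when $\hat c$ is the image under $\bar F$ of the interchange.*

*Proof.* (a) The constructions $\tilde F$ and $\tilde\sigma$ commute with these operations. The formulas for composites in Section 2.2 are pastings of cells that lift trivially.

(b) Put $\kappa_X=\kappa_{X^\circ}$. Naturality at $(1,q,1):X^\circ\to(X,Y,q)$ forces $\kappa_E=\bar Fq\bullet\kappa_X$. With this formula, each lifting condition is its instance at $X^\circ$ or $f^\circ$, whiskered by the image of $q$ and pasted with $\bar F\varphi$ or $\bar\sigma_q$. So it suffices to consider those instances. At $f^\circ$ the condition says that $\kappa$ is a modification. At $X^\circ$ the conditions for $z,w,y,c$ are
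$$[\kappa;\hat z]=\bar Fu,\qquad[\kappa;\hat w]=[\bar Fv;\kappa;\kappa],$$
$$[\kappa^F;\hat y]=[\bar\sigma_\varepsilon;\kappa^G],\qquad[\kappa_1;\kappa_2;\hat c]=[\bar Fi;\kappa_1;\kappa_2],$$
where $i$ is the interchange. ∎

### 4.2 Proof of Theorem 2.3

We treat the three comparisons together. The tensor $\otimes$ is extended as follows.

| Structure on $T$ | Pseudomonads on $\mathcal B^2$ | Domain of the extension | Tool |
|---|---|---|---|
| left strength | $T_2$ | $\mathcal B\times\mathcal K$ | Proposition 3.2 |
| monoidal | $T\times T$ | $\mathcal K^2$ | Proposition 3.2 |
| commutative | $T_1$ and $T_2$ | $\mathcal K^2$ | Corollary 3.3 |

Below, (a), (b) and (c) refer to the parts of the result in the last column.

Define a category $\mathcal R$ as follows. An object consists of a structure on $T$, an object of the corresponding category of extensions, and presentations of the extended tensor by the laws of the structure. In the monoidal case it also includes a presentation of $JI$ by $\iota$. We require that $c$, if present, lifts trivially, and that the compatibilities present the associator and unitors. A morphism is a pair of morphisms $(\xi,\bar\xi)$ such that $\xi$ presents $\bar\xi$.

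We show that both projections from $\mathcal R$ are surjective on objects and fully faithful.

*Step 1: the tensor.* Given the laws for $\otimes$, and the exchange if there is one, Lemma 3.4 gives module data on $J\circ\otimes$. By (a) these come from an extension $\bar\otimes$. By Lemma 4.2(b) the laws present $\bar\otimes$, and the exchange lifts trivially.

Conversely, an extension $\bar\otimes$ induces such module data. Lemma 3.4 supplies laws and an exchange whose erasure is isomorphic to them, and so a presentation.

The same argument applies to $I:1\to\mathcal B$. Here every extension is isomorphic to $JI$, via $\theta$.

*Step 2: the associator and unitors.* Fix presentations as in Step 1. The sources and targets of $\alpha,\lambda,\rho$ are composites of $\otimes$ and $I$. By Lemma 4.2(a), their composite laws present the composite extensions. The six composite exchanges in Section 2.3 are pastings of cells that lift trivially, so they too lift trivially.

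By Lemmas 3.4 and 4.2(b), together with (b), the relation "presents" is therefore a bijection between the compatibilities required in Definition 2.2 and pseudonatural extensions of $\alpha,\lambda,\rho$. For actions, omit $\rho$.

*Step 3: the modifications.* By Lemma 4.2(a), the composite compatibilities on the source and target of $\mathfrak p$ present the corresponding composite transformations on $\mathcal K$. Use Lemmas 3.4 and 4.2(b) again, now with (c). They show that the conditions (M) for $\mathfrak p$ in Definition 2.2 hold if and only if $J\mathfrak p$ is a modification between these transformations. The same applies to $\mathfrak m$.

Nothing more is needed to obtain a monoidal structure or an action on $\mathcal K$. The extended associator and unitors have adjoint equivalences as components, so taking mates makes them pseudonatural adjoint equivalences. The associativity and normalisation axioms are equations between components, and are the $J$-images of the axioms in $\mathcal B$.

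It remains to see that $J\mathfrak l$ and $J\mathfrak r$ are modifications. The left normalisation axiom expresses $A\bar\otimes J\mathfrak l$, whiskered by pseudonatural equivalences, as a pasting of $J\mathfrak p$, $J\mathfrak m$ and naturality cells. Hence $A\bar\otimes J\mathfrak l$ is a modification. Take $A=I$ and conjugate by the pseudonatural equivalence $\bar\lambda$. This shows that $J\mathfrak l$ is a modification. The argument for $J\mathfrak r$ is symmetric.

Steps 1–3 complete any structure on $T$, and any extension, to an object of $\mathcal R$.

*Step 4: morphisms.* Fix two objects of $\mathcal R$. An icon $\bar\xi$ between their tensors that commutes with $\theta$ is precisely an oplax extension of the identity transformation of $\otimes$. As in Step 2, these correspond bijectively to compatibilities $\xi$ for that identity, satisfying (Y3) in the commutative case. For $I$ there is exactly one such icon, and so exactly one such compatibility.

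Let $\sigma:F\Rightarrow G$ be $\alpha$, $\lambda$ or $\rho$, with extensions $\bar\sigma_0,\bar\sigma_1$. By Lemma 4.2(a), the two sides of (1) present $\bar\sigma_1\circ\bar\xi^F$ and $\bar\xi^G\circ\bar\sigma_0$. Equation (1) is (M) for the identity modification of $\sigma$. As in Step 3, it holds if and only if $\bar\xi$ commutes with the two extensions of $\sigma$.

Thus both projections are fully faithful, and hence are equivalences. ∎

**Remark 4.3.** The equivalence is given by Kock's formulas. If $\chi$ and $(s,t)$ present the same tensor, then
$$\chi^\sharp\cong\varepsilon\bar\otimes\varepsilon,\qquad s^\sharp\cong\varepsilon\bar\otimes1,\qquad t^\sharp\cong1\bar\otimes\varepsilon.$$
Since $(-)^\sharp$ is fully faithful, $\omega$ and $u$ give
$$\chi\cong\mu\circ Tt\circ s,\qquad t\cong\chi\circ(\eta\otimes1),\qquad s\cong\chi\circ(1\otimes\eta).$$

## 5 The two missing pentagons

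Step 3 used (M) for $\mathfrak p$ in all four variables. The two middle instances cannot both be dropped.

**Proposition 5.1.** *There is a 2-monad $T$ on $(\mathbf{Cat},\times,1)$ whose category of precommutative structures is equivalent neither to $\mathbf{Mon}(T)$ nor to $\mathbf{MonExt}(T)$.*

*Proof.* Let $M$ be the category with object set $\mathbb Z/2$, in which each object has automorphism group $\mathbb Z/2$ and there are no other morphisms. Addition makes $M$ a commutative monoid in $\mathbf{Cat}$. So $T=(-)\times M$, with its usual strengths, has a commutative structure in which every 2-cell is an identity.

Change only the cell $b$, which is an automorphism of the canonical functor
$$(A\times(B\times M))\times C\longrightarrow(A\times(B\times C))\times M.$$
At an object with $M$-coordinate $k$, take the automorphism $k\in\mathrm{Aut}(k)$ in that coordinate, and identities elsewhere. This is natural, and is a modification in $A,B,C$.

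The only precommutative axioms that mention $b$ are the following.

- (Y1) for $b$, which reads $0=0$.
- (Y2) for $b$, which reads $k+k'=k+k'$.
- (Y3) for the pairs $A,B$ and $B,C$, each of which reads $k=k$.

So the structure is precommutative. But (M) for $\mathfrak p$ in the second variable contains $b$ twice on one side and once on the other. It reads $k+k=k$, which fails for $k=1$.

To rule out any equivalence, we count isomorphism classes. The bicategorical Yoneda lemma [St] says that, for a pseudofunctor $R:\mathcal C\to\mathbf{Cat}$, evaluation at the identity is an equivalence from the category of pseudonatural transformations $\mathcal C(X,-)\Rightarrow R$ to $RX$.

The pseudofunctor $A_1\times\dots\times A_r$ is represented by $(1,\dots,1)$. Hence pseudonatural transformations $M^l\times A_1\times\dots\times A_r\Rightarrow R$ form a category equivalent to the functor category $[M^l,R(1,\dots,1)]$. All the data of a precommutative structure lie in such categories, with $R(1,\dots,1)$ finite.

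So there are finitely many choices of $s$ and $t$ up to isomorphism, and for each choice there are finitely many choices of the modifications. Structures transport along isomorphisms of $s$ and $t$. There are therefore finitely many isomorphism classes of precommutative structures.

The commutative structures form a full subcategory that is closed under isomorphism and omits the class constructed above. It has strictly fewer isomorphism classes, and Theorem 2.3 finishes the proof. ∎

The failure is also visible in the construction of [PS, Appendix E.2]. For this example, it gives $\varpi$ the component $k_2$ at $M$-coordinates $(k_1,k_2,k_3)$. The associativity axiom for a monoidal pseudofunctor then reads $0=k_2+k_3$.

## 6 Conclusion

Monoidal and commutative structures on a pseudomonad describe the same Kleisli tensor product on two sets of generators. Gluing makes this a proof: it translates every coherence axiom by a single argument, and it respects composition automatically. It also determines the correct list of axioms, since the pentagonator must be a modification in each of its four variables.

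## A Comparison with the published axioms

Substituting the composites of Sections 2.2 and 2.3 into our equations gives the pasting diagrams of [PS]. The only differences are the orientation of invertible cells and the side of the equation on which they are drawn.

| Here | In [PS] |
|---|---|
| (L1), (L2) for $t$ | Figure 4, the axioms involving $m$ and $n$ |
| (Y1), (Y2) for $x$ | Figure 4, the remaining two axioms |
| (Y1), (Y2) for $y$ | Figure 5 |
| (M) for $\mathfrak m,\mathfrak p$ in the last variable | Figure 3 |
| The eight mirror axioms for $s,x',y'$ | Appendix B |
| (Y1), (Y2) for $b$ | Figure 6 |
| (Y3) for the pairs $(B,C)$, $(A,C)$, $(A,B)$ | Appendix D, axioms (1), (2), (3) |
| (C1) and its mirror image | Appendix D, axioms (4), (5) |
| (C2) and its mirror image | Appendix D, axioms (6), (7) |
| (M) for $\mathfrak p$ in the second and third variables | **absent** |

The first absent axiom relates three occurrences of $b$ to two of $y'$. The second relates three occurrences of $b$ to two of $y$.

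For monoidal structures [PS, Definition 5.8], the cells $z,w$ of $\chi$ are $\eta_2,\mu_2^{-1}$, and those of $\iota$ are $\eta_0^{-1},\mu_0^{-1}$. The axioms correspond as follows.

| Here | In [PS] |
|---|---|
| (M) for $\mathfrak p,\mathfrak m$ | $T$ is a monoidal pseudofunctor |
| (Y1) for $\varpi,\gamma,\delta$ | $\eta$ is a monoidal transformation |
| (Y2) for $\varpi,\gamma,\delta$ | $\mu$ is a monoidal transformation |
| (L1), (L2), (L3) for $\chi,\iota$ | $m,n,p$ are monoidal modifications |

Condition (L3) is automatic by Lemmas 3.1 and 3.4.
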